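\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\x}{\mathbf x}
\newcommand{\uu}{\mathbf u}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\threeone}{\ensuremath{(\mathbf 3+\mathbf 1)}}
\newcommand{\twotwo}{\ensuremath{(\mathbf 2+\mathbf 2)}}

\title[Noncommutative monomial functions for posets]{Noncommutative monomial functions for posets: three columns and chains of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

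\begin{document}

\begin{abstract}
Hwang, and Blasiak, Eriksson, Pylyavskyy, and Siegl, conjectured that the noncommutative monomial functions of a \threeone-free poset are positive modulo local flips. This refines the Stanley--Stembridge and Shareshian--Wachs positivity statements and, unlike them, is still open. We prove it for every \threeone-free poset and every shape with at most three columns. We also prove it for every shape when the incomparability graph of the content is a chain of cliques. We do not settle the conjecture in general.
\end{abstract}

\maketitle

\section{Introduction}

For a finite graph $G$, let $X_G(\x)=\sum_\kappa \x^\kappa$ be its chromatic symmetric function. Here $\kappa$ runs over the proper colorings by positive integers, and $\x^\kappa=\prod_a x_{\kappa(a)}$. Stanley and Stembridge \cite{Stanley,SS} conjectured that $X_G$ is $e$-positive when $G=\inc(P)$ is the incomparability graph of a \threeone-free poset. Hikita \cite{Hikita} proved this, and another proof was given in \cite{GMRWW}. For natural unit interval orders, Shareshian and Wachs \cite{SW} graded $X_G$ by an inversion statistic and conjectured that each graded piece is $e$-positive. A proof of this appears in the recent preprint \cite{OpenAI}.

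Hwang \cite{Hwang} found a much finer decomposition $X_G=\sum_\Gamma X_\Gamma$ into symmetric functions. It is indexed by the classes $\Gamma$ of acyclic orientations under local flips, which are the connected $H$-graphs of \cite{BEPS}. The $e$-coefficients of $X_\Gamma$ are the coefficients of the noncommutative $P$-monomial functions $\mathfrak m^P_\lambda(\uu)$ in a quotient $\U_P/I_H^P$ of a free algebra (see \S\ref{ss monomial}). The following was conjectured in \cite[Conjecture 3.10]{Hwang} for natural unit interval orders and in \cite[\S3.4]{BEPS} in general.

\begin{conjecture}\label{cj main}
For every \threeone-free poset $P$ and every partition $\lambda$, the element $\mathfrak m^P_\lambda(\uu)$ is $\uu$-monomial positive modulo $I_H^P$. Equivalently, every $X_\Gamma$ is $e$-positive.
\end{conjecture}

Both \cite{Hwang} and \cite{BEPS} treat hooks and two-column shapes. The theorems of \cite{Hikita,OpenAI} concern sums of many $X_\Gamma$ and do not give the positivity of the summands. The conjecture is listed as open in \cite{Vailaya}. We prove two further cases.

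\begin{theorem}\label{t three}
Conjecture \ref{cj main} holds for every \threeone-free poset $P$ and every $\lambda$ with $\lambda_1\le 3$.
\end{theorem}

A \emph{block} of a graph is a maximal connected subgraph having no cut vertex of its own. For a multiset $\beta$ of elements of $P$, the poset $P[\beta]$ is obtained by replacing each element with as many pairwise incomparable copies as it has in $\beta$.

\begin{theorem}\label{t chain}
Let $P$ be \threeone-free, and let $\Gamma$ be a connected $H$-graph of content $\beta$. If every block of $\inc(P[\beta])$ is complete, then $X_\Gamma$ is $e$-positive.
\end{theorem}

Neither theorem bounds the number of parts of $\lambda$. They fall short of Conjecture \ref{cj main}: we have no proof for four-column shapes, nor for general shapes and general blocks. Both proofs move along the graph from one cut vertex to the next. More specifically, we
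\begin{itemize}
\item construct three cones of polynomials that are preserved by this passage when there are three colors (\S\ref{ss cones}, \S\ref{ss unit});
\item remove induced copies of $\mathbf 2+\mathbf 2$ in a way that respects individual classes, again for three colors (\S\ref{ss tangle});
\item show, for any number of colors, that two cliques at the end of a claw-free graph can be replaced by one (\S\ref{s cut}).
\end{itemize}

\subsection{Comparison with earlier work}
The \emph{net} is a triangle with a pendant vertex at each corner. It is claw-free, and in three variables its chromatic symmetric function is $6e_3(e_1e_2-e_3)$. So Theorem \ref{t three} does not extend to all claw-free graphs.

For the graphs in Theorem \ref{t chain}, the $e$-positivity of $X_G$ is due to Gebhard and Sagan \cite{GS}, and that of its graded pieces to Tom \cite{Tom}. The idea of recording the color of an end vertex goes back to \cite{GS}. It is developed in the $g$-functions of Abreu and Nigro \cite{AN} and the gluing matrices of Tom and Vailaya \cite{TV}. The new difficulty here is that one class need not fill a graded piece, so these summed identities do not apply to it.

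Our treatment of $\mathbf 2+\mathbf 2$ follows the idea of Guay-Paquet's reduction \cite{GP}, which is likewise a statement about the full sum $X_G$.

\section{Noncommutative monomial functions and weighted colorings}

\subsection{$P$-monomial functions}\label{ss monomial}
We recall the setup of \cite{Hwang,BEPS}. Let $P$ be a finite \threeone-free poset, and let $\U_P=\mathbb Z\langle u_a:a\in P\rangle$. Put
\[
e_k^P(\uu)=\sum_{a_1>_P\cdots>_Pa_k}u_{a_1}\cdots u_{a_k}.
\]
The ideal $I_H^P$ is generated by the elements
\begin{equation}\label{e relations}
u_cu_a-u_au_c \qquad\text{and}\qquad u_cu_au_b-u_bu_cu_a,
\end{equation}
where $a<_Pc$ and $b$ is incomparable to both $a$ and $c$.

The $e_k^P(\uu)$ commute modulo $I_H^P$ \cite[\S3]{BEPS}. Hence $e_k\mapsto e_k^P(\uu)$ defines a homomorphism from the ring $\Lambda$ of symmetric functions to $\U_P/I_H^P$. The image of $m_\lambda$ is $\mathfrak m_\lambda^P(\uu)$.

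The quotient $\U_P/I_H^P$ has as a basis the classes $\Gamma$ of words under \eqref{e relations}. Let $c_\lambda(\Gamma)$ be the coefficient of $\Gamma$ in $\mathfrak m^P_\lambda(\uu)$. Monomial positivity means that all $c_\lambda(\Gamma)$ are nonnegative. By the dual Cauchy identity, the coefficient of $\Gamma$ in $\prod_i\sum_kx_i^ke_k^P(\uu)$ is
\begin{equation}\label{e cauchy}
X_\Gamma(\x)=\sum_\lambda c_\lambda(\Gamma)\,e_\lambda(\x).
\end{equation}
This is the function $\omega F_\Gamma$ of \cite{BEPS}.

\subsection{Flips and weights}
The relations \eqref{e relations} never move a letter past an equal letter. Number the occurrences of each letter from left to right. This identifies a class of content $\beta$ with a class of permutations of $P[\beta]$ having the same function $X_\Gamma$. The poset $P[\beta]$ is again \threeone-free, so it suffices to study permutations.

Let $G$ be any claw-free graph, such as $\inc(P)$. We regard an acyclic orientation of $G$ as the partial order it generates, and write $a\lessdot b$ for its cover relations. Every cover is an edge, and a cover that is reversed remains a cover.

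\begin{definition}
If $a\lessdot b$ and $c\lessdot b$ with $a\ne c$, a \emph{flip at $b$} reverses these two edges. The inverse operation is also called a flip. A \emph{weight} on $G$ is a nonnegative real function $N$ on acyclic orientations that is unchanged by flips.

A proper coloring $\kappa$ directs each edge toward its larger color. Write $N(\kappa)$ for the weight of the resulting orientation, and set
\[
X_{G,N}(\x)=\sum_\kappa N(\kappa)\,\x^\kappa .
\]
\end{definition}

For $G=\inc(P)$, permutations modulo the first relation in \eqref{e relations} are the acyclic orientations of $G$. The second relation is a flip. Indeed, $b$ covers $a$ and $c$ exactly when $a$ and $c$ are nonadjacent neighbors of $b$ and some linear extension contains the factor $cab$. Thus $X_\Gamma=X_{G,N}$, where $N$ is the indicator function of $\Gamma$.

The next lemma is the ladder swap of \cite[\S7.2]{BEPS}.

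\begin{lemma}\label{l swap}
Let $\kappa$ be a proper coloring of a claw-free graph by real numbers. Let $c<c'$, and suppose that no color strictly between them is used. Each component of the subgraph induced by the colors $c,c'$ is a path or an even cycle. Exchanging $c$ and $c'$ on a component with an odd number of vertices does not change any weight.
\end{lemma}

\begin{proof}
The subgraph is bipartite, and it has maximum degree at most two because there is no claw. An odd component is therefore a path $v_0v_1\cdots v_{2k}$. We may assume that $v_0$ has color $c$.

List all vertices by color. Put $v_0,v_2,\dots$ last among those of color $c$, and put $v_1,v_3,\dots$ first among those of color $c'$. Each $v_{2i+1}$ has exactly two neighbors in the independent set $\{v_0,v_2,\dots\}$, so it moves across this set by commutations and one flip. After all $k$ moves, the list is a linear extension of the orientation of the new coloring.
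\end{proof}

We call this operation an \emph{odd swap}. A component with an even number of vertices uses its two colors equally often. So swapping all odd components exchanges the numbers of vertices of the two colors.

\section{Positivity for three-column shapes}

A \emph{$3$-weight} on $G$ is a nonnegative function $N$ on proper colorings by $\{1,2,3\}$ that is unchanged by odd swaps of the colors $1,2$ and of the colors $2,3$. In this section $e_1,e_2,e_3$ are the elementary symmetric polynomials in $x_1,x_2,x_3$, and
\[
S=\mathbb R_{\ge0}[e_1,e_2,e_3].
\]

\begin{theorem}\label{t 3weight}
If $P$ is \threeone-free and $N$ is a $3$-weight on $\inc(P)$, then
\[
\sum_\kappa N(\kappa)\,\x^\kappa\in S .
\]
\end{theorem}

This implies Theorem \ref{t three}. By Lemma \ref{l swap}, a weight restricts to a $3$-weight. Setting $x_4=x_5=\cdots=0$ in \eqref{e cauchy} leaves exactly the terms with $\lambda_1\le3$, and these remain linearly independent.

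\begin{corollary}
Let $h$ be the largest size of a chain in $P$. Then Conjecture \ref{cj main} holds for $P$ whenever $\lambda_1-\lambda_h\le3$.
\end{corollary}

\begin{proof}
Since $e_k^P(\uu)=0$ for $k>h$, we may compute with symmetric polynomials in $h$ variables. There $m_\lambda$ is zero if $\lambda$ has more than $h$ parts. Otherwise $m_\lambda=e_h^{\lambda_h}m_\mu$ with $\mu_1=\lambda_1-\lambda_h$, and Theorem \ref{t three} applies to $\mu$.
\end{proof}

\subsection{Three cones}\label{ss cones}
Put $\sigma=x_1+x_2$, $\pi=x_1x_2$, and $\tau=x_2+x_3$. Write $\langle\cdots\rangle$ for the set of $S$-linear combinations, and define
\begin{align*}
\C_1&=\langle 1,\ \tau,\ x_2x_3\rangle,\\
\C_2&=\langle 1,\ x_1,\ x_3,\ x_1x_3,\ x_3\sigma,\ x_1\tau,\ x_1x_3\sigma,\ x_1x_3\tau\rangle,\\
\C_3&=\langle 1,\ \sigma,\ \pi\rangle .
\end{align*}
Exchanging $x_1$ and $x_3$ preserves $\C_2$ and exchanges $\C_1$ with $\C_3$.

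\begin{lemma}\label{l cones}
Let $F_c\in\C_c$ for $c=1,2,3$.
\begin{enumerate}
\item[(i)] Both $x_1F_1+x_3F_3$ and $x_1x_3(F_1+F_3)$ lie in $\C_2$.
\item[(ii)] If $x_1F_1+x_2F_2$ is symmetric in $x_1,x_2$, then it lies in $\C_3$.
\item[(iii)] If $x_1x_2(F_1+F_2)$ is symmetric in $x_1,x_2$, then it lies in $\C_3$.
\item[(iv)] If $x_1F_1+x_2F_2+x_3F_3$ is symmetric, then it lies in $S$.
\end{enumerate}
Statements \textup{(ii)} and \textup{(iii)} also hold with the indices $1$ and $3$ exchanged.
\end{lemma}

\begin{proof}
Statement (i) is seen by inspecting the generators. For the rest, write $z=x_3$. We have
\begin{equation}\label{e basic}
\sigma+z=e_1,\qquad \pi+z\sigma=e_2,\qquad z\pi=e_3 .
\end{equation}
The elements $1,z,z^2$ are linearly independent over $\mathbb R[e_1,e_2,e_3]$. By \eqref{e basic}, so are $1,z,\pi$, and so are $1,\sigma,\pi$. Also, if $f,g,g'$ are symmetric in $x_1,x_2$, then $f+gx_1+g'x_2$ is symmetric in $x_1,x_2$ exactly when $g=g'$.

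Choose $a_i,b_i\in S$ with
\begin{align*}
F_1&=a_0+a_1\tau+a_2x_2z,\\
F_2&=b_0+b_1x_1+b_2z+b_3x_1z+b_4z\sigma+b_5x_1\tau+b_6x_1z\sigma+b_7x_1z\tau .
\end{align*}

For (ii), we compute
\begin{align*}
x_1F_1&=a_1\pi+a_2e_3+(a_0+a_1z)\,x_1,\\
x_2F_2&=b_1\pi+(b_3+b_5+b_6\sigma+b_7z)e_3+(b_0+b_2z+b_4z\sigma+b_5\pi+b_7e_3)\,x_2 .
\end{align*}
The coefficients of $x_1$ and $x_2$ displayed here must agree. Substituting $z\sigma=e_2-\pi$ gives
\[
a_0=b_0+b_4e_2+b_7e_3,\qquad a_1=b_2,\qquad b_4=b_5 .
\]
Therefore
\[
x_1F_1+x_2F_2=\bigl(a_1e_2+(a_2+b_3+b_5+b_7e_1)e_3\bigr)+(b_0+b_4e_2+b_6e_3)\,\sigma+b_1\pi ,
\]
which lies in $\C_3$.

For (iii), we compute
\begin{align*}
F_1&=a_0+a_1z+(a_1+a_2z)\,x_2,\\
F_2&=b_0+b_2z+b_4z\sigma+b_5\pi+b_7e_3+\bigl(b_1+(b_3+b_5)z+b_6z\sigma+b_7z^2\bigr)\,x_1 .
\end{align*}
Substituting $z\sigma=e_1z-z^2$, symmetry gives
\[
a_1=b_1,\qquad b_6=b_7,\qquad a_2=b_3+b_5+b_6e_1 .
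\]
Therefore
\[
F_1+F_2=(a_0+b_0+a_1e_1+b_5e_2+b_7e_3)+b_2z+(b_3+b_4+b_6e_1)\,z\sigma .
\]
Multiplying by $\pi$ gives an element of $\C_3$, because $z\pi=e_3$.

For (iv), the term $x_3F_3$ is symmetric in $x_1,x_2$, and hence so is $x_1F_1+x_2F_2$. By (ii), the latter equals $g_0+g_1\sigma+g_2\pi$ with $g_i\in S$. Write $F_3=f_0+f_1\sigma+f_2\pi$ with $f_i\in S$. By \eqref{e basic}, the whole sum is
\[
(g_0+f_0e_1+f_1e_2+f_2e_3)+(g_1-f_0)\,\sigma+(g_2-f_1)\,\pi .
\]
Since it is symmetric, the last two terms vanish.
\end{proof}

\subsection{Unit interval orders}\label{ss unit}

\begin{proposition}\label{p unit}
Theorem \ref{t 3weight} holds when $P$ is also \twotwo-free and $G=\inc(P)$ is connected.
\end{proposition}

\begin{proof}
Such a graph is a unit interval graph. Its vertices can be numbered $1,\dots,n$ so that whenever $i<k$ are adjacent, the interval $[i,k]$ is a clique \cite{ScottSuppes,Roberts}. We may assume that $G$ has a $3$-coloring. Then $i$ is always adjacent to $i+1$, and every other edge has the form $\{i,i+2\}$.

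Let $1=s_0<s_1<\dots<s_k=n$, where $s_1,\dots,s_{k-1}$ are the vertices $i$ for which $i-1$ and $i+1$ are nonadjacent. No edge passes over an $s_j$. A $3$-coloring is periodic with period three on each interval $[s_{j-1},s_j]$.

For a $3$-coloring $\rho$ of $[s_j,n]$, define
\[
\Phi_j(\rho)=\sum_{\kappa\text{ extending }\rho}N(\kappa)\prod_{i<s_j}x_{\kappa(i)} .
\]
We claim that $\Phi_j(\rho)\in\C_c$, where $c=\rho(s_j)$. For $j=0$ it is a nonnegative constant, so the claim holds.

Let $j\ge1$. Write $s_j-s_{j-1}=3d+\epsilon$ with $0\le\epsilon\le2$, and let $c',c''$ be the colors other than $c$. The coloring $\rho$ has exactly two extensions to $[s_{j-1},n]$. Let $F',F''$ be the values of $\Phi_{j-1}$ on them.

If $\epsilon=0$, both extensions give $s_{j-1}$ the color $c$. Then $\Phi_j(\rho)=e_3^d(F'+F'')$ lies in $\C_c$ by induction.

If $\epsilon\ne0$, the two extensions give $s_{j-1}$ the colors $c'$ and $c''$. So $F'\in\C_{c'}$ and $F''\in\C_{c''}$, and
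\[
\Phi_j(\rho)=
\begin{cases}
e_3^d\,(x_{c'}F'+x_{c''}F'')&\text{if }\epsilon=1,\\
e_3^d\,x_{c'}x_{c''}(F'+F'')&\text{if }\epsilon=2 .
\end{cases}
\]
For $c=2$, the claim now follows from Lemma \ref{l cones}(i).

Suppose that $c=3$. A component in the colors $1,2$ that meets $[1,s_j-1]$ is contained in that interval. Swapping all the odd ones among these components shows that $\Phi_j(\rho)$ is symmetric in $x_1,x_2$. So Lemma \ref{l cones}(ii) or (iii) applies. The case $c=1$ is the same, with the colors $2,3$.

Finally, $\sum_\kappa N(\kappa)\x^\kappa=\sum_cx_c\Phi_k(c)$. Odd swaps show that this sum is symmetric, so it lies in $S$ by Lemma \ref{l cones}(iv).
\end{proof}

\subsection{Proof of Theorem \ref{t 3weight}}\label{ss tangle}
We use induction on the total number of vertices and edges of $G=\inc(P)$. We may assume that $G$ has no $K_4$.

We may also assume that $G$ is connected. Indeed, a $3$-weight is a nonnegative combination of indicator functions of classes under odd swaps. On a disconnected graph, each class is a product of classes on the components.

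By Proposition \ref{p unit}, we may suppose that $P$ contains an induced $\mathbf 2+\mathbf 2$, say $a_1<b_2$ and $a_2<b_1$. In $G$ it gives a four-cycle $Q$ with edges $a_1a_2$, $b_1b_2$, $a_1b_1$, $a_2b_2$. Since $P$ is \threeone-free, the following hold.
\begin{enumerate}
\item[(A)] An element is below $a_1$ if and only if it is below $a_2$. An element is above $b_1$ if and only if it is above $b_2$.
\item[(B)] No element $z$ satisfies $a_i<z<b_j$.
\end{enumerate}
For (A), suppose $z<a_1$. Then $a_2$ must be comparable to some element of the chain $z<a_1<b_2$, and this forces $z<a_2$. The other cases are symmetric. For (B), the case $i=j$ contradicts the incomparability of $a_i$ and $b_i$. If instead $a_1<z<b_2$, then $a_2$ is incomparable to this whole chain.

Call an element outside $Q$ \emph{low} if it is below $a_1,a_2$, \emph{high} if it is above $b_1,b_2$, and \emph{middle} otherwise. By (A) and (B), a middle element is adjacent to both $a_1,a_2$ or to both $b_1,b_2$.

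\smallskip
\noindent\textbf{Case 1: some vertex $z$ is adjacent to at least three vertices of $Q$.}
By symmetry, suppose that $z$ is adjacent to $a_1,b_1,b_2$. Add the relation $a_2<b_2$ to $P$. By (A), the result $P'$ is a poset.

It is \threeone-free. A new copy of $\mathbf 3+\mathbf 1$ would have its chain of the form $y<a_2<b_2$ or $a_2<b_2<y$, by (B). The fourth element would then be incomparable in $P$ to the chain $y<a_1<b_2$ or to the chain $a_2<b_1<y$.

The graph $G'=\inc(P')$ is $G$ with the edge $a_2b_2$ deleted. Its triangles $a_1b_1z$ and $b_2b_1z$ force $\kappa(a_1)=\kappa(b_2)$. So $G'$ has the same $3$-colorings as $G$.

It also has the same two-colored components. Indeed, one of $b_1,z$, call it $y$, has the color of $a_2$, and the path $a_2,a_1,y,b_2$ replaces the deleted edge. Thus $N$ is a $3$-weight on $G'$, and induction applies.

\smallskip
\noindent\textbf{Case 2: there is no such vertex.}
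Now every middle element is of one of two kinds. Either it is adjacent to $a_1,a_2$ and below $b_1,b_2$, or it is adjacent to $b_1,b_2$ and above $a_1,a_2$.

There is at most one element $l$ of the first kind. Two such elements would be comparable, since $G$ has no $K_4$, and together with $b_1$ they would form a chain incomparable to $a_1$. Similarly, there is at most one element $r$ of the second kind.

Let $V_1$ consist of $a_1,a_2$, the low elements, and $l$ if it exists. Let $V_2$ be the complement of $V_1$. The only edges between $V_1$ and $V_2$ are $a_1b_1$, $a_2b_2$, and possibly $lr$.

Suppose that $lr$ is an edge. No low element $y$ is adjacent to $l$, since $l$ would then be incomparable to the chain $y<a_1<r$. As $G$ is connected, there are no low elements, and dually there are no high elements. So $G$ is covered by two disjoint triangles. Every coloring contributes a multiple of $e_3^2$, and we are done.

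Suppose that $lr$ is not an edge. Let $G_0$ be the disjoint union of the subgraphs induced on $V_1$ and $V_2$. It is the incomparability graph of the ordinal sum of the two subposets, which is \threeone-free.

Define the \emph{sketch} of a coloring of $G$ or $G_0$ to consist of
\begin{itemize}
\item its colors outside $Q$,
\item the set $\{\kappa(a_1),\kappa(a_2)\}$, and
\item the set $\{\kappa(b_1),\kappa(b_2)\}$.
\end{itemize}
The sketch determines $\x^\kappa$. Two $2$-subsets of $\{1,2,3\}$ always meet. It follows that each sketch belongs to exactly four colorings of $G_0$ and exactly two colorings of $G$.

Let $N_0(\kappa_0)$ be one quarter of the sum of $N$ over the two colorings of $G$ with the same sketch as $\kappa_0$. Then $N$ and $N_0$ have the same generating function. By induction, it remains to show that $N_0$ is a $3$-weight on $G_0$.

Let $K$ be an odd component of $\kappa_0$ in the colors $c,c+1$. By symmetry, assume $K\subset V_1$. Let $\kappa$ be a coloring of $G$ with the same sketch as $\kappa_0$.

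If $K$ avoids $a_1,a_2$, then it avoids $l$, and so it is also a component of $\kappa$.

Otherwise $K$ contains exactly one of $a_1,a_2$, since a component containing both would have just those two vertices. The vertices $a_1,a_2$ are interchangeable in $G_0$. So we may suppose that $a_1\in K$, and that $\kappa$ and $\kappa_0$ agree on $a_1,a_2$. Then $a_2$ has the third color, so $\kappa(b_2)\in\{c,c+1\}$. The component of $\kappa$ containing $a_1$ is
\begin{itemize}
\item $K$, if $b_1$ has the third color;
\item $K\cup\{b_1,b_2\}$, otherwise.
\end{itemize}
In both cases it is odd. Swapping it changes the sketch exactly as swapping $K$ does.

Thus odd swaps in $G$ give a bijection between the two colorings with the old sketch and the two with the new sketch. Hence $N_0$ is unchanged by swapping $K$. \qed

\section{Cut vertices and chains of cliques}\label{s cut}

We return to infinitely many colors. Let $G$ be a claw-free graph that is the union of induced subgraphs $L$ and $R$. Assume that they share a single vertex $v$, and that $v$ has neighbors in both. The neighbors of $v$ in $L$ form a clique, as do its neighbors in $R$.

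An acyclic orientation of $G$ is a pair of acyclic orientations of $L$ and $R$. Its covers are the covers of the two parts.

\subsection{Marked generating functions}
For a weight $N$ on $G$, an acyclic orientation $o$ of $R$, and a color $c$, put
\[
\Phi_o(c)=\sum_{\kappa}N(\kappa,o)\prod_{a\in L\setminus v}x_{\kappa(a)} ,
\]
where $\kappa$ runs over the proper colorings of $L$ with $\kappa(v)=c$.

The basic example is a totally ordered clique with $i$ vertices below $v$ and $j$ above it. It gives
\[
E_{i,j}(c)=e_i(x_1,\dots,x_{c-1})\,e_j(x_{c+1},x_{c+2},\dots).
\]
A sequence $(\Phi(c))_c$ is \emph{positive} if it is a finite sum $\sum g_{i,j}E_{i,j}$, where the $g_{i,j}$ are $e$-positive symmetric functions that do not depend on $c$.

\begin{lemma}\label{l independent}
The sequences $E_{i,j}$ are linearly independent over $\Lambda\otimes\mathbb R$. So are the sequences
\[
c\longmapsto e_i(x_1,\dots,x_{c-1})\,e_j(x_{c+2},x_{c+3},\dots).
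\]
\end{lemma}

\begin{proof}
Given a relation, take $c$ larger than its degree. Let $X$ and $Y$ be the two alphabets in the formula. In the relevant degrees, the following are algebraically independent: the $e_k(\x)$, the $e_k(X)$, and the one or two omitted variables.

Expressed in these generators, $e_j(Y)$ has degree $j$ in $x_c$, with leading coefficient $(-1)^j$. Let $j$ be the largest index that occurs in the relation. The coefficient of $x_c^j$ gives $\sum_ig_{i,j}\,e_i(X)=0$. Hence every $g_{i,j}$ with this $j$ vanishes, a contradiction.
\end{proof}

Let $G_p$ be obtained from $G$ by replacing $L$ with a clique on $v$ and $p$ new vertices.

\begin{proposition}\label{p replace}
If $\Phi_o$ is positive for every $o$, then there are weights $N_{p,\mu}$ on $G_p$ such that
\[
X_{G,N}=\sum_{p,\mu}e_\mu\,X_{G_p,N_{p,\mu}} .
\]
\end{proposition}

\begin{proof}
Write $\Phi_o=\sum g_{i,j}(o)E_{i,j}$. This expression is unique by Lemma \ref{l independent}.

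Fix a total order on the $p$ new vertices. Consider an orientation of $G_p$ that induces this order, has $i$ new vertices below $v$ and $j$ above, and restricts to $o$ on $R$. Define $N_{p,\mu}$ on it to be the coefficient of $e_\mu$ in $g_{i,j}(o)$. Define $N_{p,\mu}$ to be zero on all other orientations. The stated identity is then immediate, and it remains to check invariance under flips.

No flip changes the order of the new vertices. A flip inside $R$ does not change $\Phi_o$. Any other flip is at $v$, and involves one new vertex and one vertex $r\in R$.

So let $r\lessdot v$ in $o$, and let $o'$ be obtained by reversing this edge. We must prove that
\begin{equation}\label{e match}
g_{i+1,j}(o)=g_{i,j+1}(o').
\end{equation}

Consider a coloring $\kappa$ of $L$ with $\kappa(v)=c+1$. Its component $K$ in the colors $c,c+1$ containing $v$ is a path that ends at $v$. Swapping any other odd component preserves $N(\kappa,o)$. Hence
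\[
\Phi_o(c+1)=A+x_cB,
\]
where $A$ and $B$ are symmetric in $x_c,x_{c+1}$. Here $A$ collects the colorings with $|K|$ odd, and $x_cB$ those with $|K|$ even.

Suppose that $|K|$ is even. Choose a real coloring of $R$ that induces $o$, gives $r$ and $v$ the colors $c$ and $c+1$, and uses no other color in $[c,c+1]$. Then $K\cup\{r\}$ is an odd component in $G$. By Lemma \ref{l swap},
\[
N(\kappa,o)=N(\kappa',o'),
\]
where $\kappa'$ is obtained from $\kappa$ by swapping $K$. It follows that
\[
\Phi_{o'}(c)=A'+x_{c+1}B,
\]
with the same $B$, and with $A'$ symmetric in $x_c,x_{c+1}$.

Put $X=(x_1,\dots,x_{c-1})$ and $Y=(x_{c+2},\dots)$. Reading off $B$ from the two expansions gives
\[
\sum_{i,j} g_{i+1,j}(o)\,e_i(X)e_j(Y)=B=\sum_{i,j} g_{i,j+1}(o')\,e_i(X)e_j(Y).
\]
Now \eqref{e match} follows from Lemma \ref{l independent}.
\end{proof}

\subsection{Two cliques}
For an ordered alphabet $X$, put $E_X(y)=\prod_{x\in X}(1+xy)$, and write $E(y)$ when $X=\x$. Write $E_{<c}$ and $E_{>c}$ for the products over the variables before and after $x_c$. If $y_1y_2=y_3y_4$, then a telescoping sum gives
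\begin{equation}\label{e telescope}
\sum_cx_c\,E_{<c}(y_1)E_{<c}(y_2)\,E_{>c}(y_3)E_{>c}(y_4)
=\frac{E(y_1)E(y_2)-E(y_3)E(y_4)}{y_1+y_2-y_3-y_4}.
\end{equation}
The same identity holds for any ordered alphabet in place of $\x$.

Consider two cliques that share a vertex $u$ and have $\alpha$ and $\beta$ other vertices, respectively. Fix the order of the other vertices in each clique. An orientation is then described by the numbers $i$ and $p$ of vertices below $u$ in the first and the second clique. A flip changes $i$ and $p$ by the same amount $\pm1$.

So the classes are indexed by $\delta=p-i$. Let $T(\alpha,\beta,\delta)$ be the generating function of the colorings in a class.

\begin{lemma}\label{l T}
Put $w=\min(\alpha,\beta,\alpha+\delta,\beta-\delta)$. Then
\[
T(\alpha,\beta,\delta)=\sum_{0\le k\le w}e_k\,e_{\alpha+\beta+1-k} .
\]
\end{lemma}

\begin{proof}
The function $T(\alpha,\beta,\delta)$ is the coefficient of $y^\alpha z^\beta q^\delta$ in \eqref{e telescope}, taken at
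\[
(y_1,y_2,y_3,y_4)=(y/q,\,qz,\,y,\,z).
\]
On the right side, the coefficient of $e_ke_{k+s}$ for $s\ge0$ is
\[
(yz)^k\,\frac{q^s-1}{q-1}\cdot\frac{z^s-(y/q)^s}{z-y/q}
=(yz)^k\sum_{0\le a,a'<s}q^{a-a'}y^{a'}z^{s-1-a'} .
\]
The monomial $y^\alpha z^\beta q^\delta$ occurs here exactly when $2k+s=\alpha+\beta+1$ and $k\le w$, and it then occurs once.
\end{proof}

The next result uses the presence of $R$ in an essential way. A neighbor of $v$ in $R$ connects orientations of $L$ that are not related by flips inside $L$.

\begin{proposition}\label{p two}
Suppose that $L$ is the union of two cliques $A\cup\{u\}$ and $B\cup\{u,v\}$ that meet only in $u$. Then $\Phi_o$ is positive for every weight $N$ on $G$ and every orientation $o$ of $R$.
\end{proposition}

\begin{proof}
Put $m=|A|$ and $n=|B|$. Flips preserve the order on $A$ and the order on $B$, so we fix both. An orientation of $L$ is then a triple $(t,i,p)$, where
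\begin{itemize}
\item $t$ is the number of vertices of $B$ below $v$;
\item $i$ is the number of vertices of $A$ below $u$;
\item $p$ is the number of vertices of $B\cup\{v\}$ below $u$.
\end{itemize}
The classes of $L$ are indexed by $t$ and $\theta=i+t-p$. Let $\Psi(t,\theta)$ be the marked generating function of such a class, defined like $\Phi_o$ with weight one on the class.

When $v$ has color $c$, we write $x=x_c$, and we let $X$ and $Y$ be the variables before and after $x_c$.

\smallskip
\noindent\textbf{Step 1: if $\theta\ge m$ or $\theta<0$, then $\Psi(t,\theta)$ is positive.}
Suppose that $\theta\ge m$. Then $u$ lies below $v$ throughout the class. Suppose that $\alpha$ vertices of $A$ have color less than $c$, and that $\epsilon\in\{0,1\}$ of them have color $c$. Summing over these numbers gives
\[
\Psi(t,\theta)=\sum_{\alpha,\epsilon}T(\alpha,t,t-\theta)(X)\;x^\epsilon\,e_{m-\alpha-\epsilon}(Y)\,e_{n-t}(Y).
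\]
Apply Lemma \ref{l T} and put $j=\alpha+t+1-k$. Since $\alpha\le\theta$, the condition $k\le w$ becomes $j>\max(t,\theta)$. For fixed $j$, the sum over $k$ and $\epsilon$ assembles one elementary function in all the variables. We obtain
\[
\Psi(t,\theta)=\sum_{j>\max(t,\theta)}e_{m+t+1-j}(\x)\,E_{j,\,n-t} ,
\]
which is positive.

Reversing all orientations exchanges $X$ and $Y$ and replaces $\theta$ by $m-1-\theta$. This gives the case $\theta<0$.

\smallskip
\noindent\textbf{Step 2: if $0\le\theta<m$, the weight of the class $(t,\theta)$ does not depend on $t$.}
Here $o$ is fixed. Some $r\in R$ covers $v$ or is covered by $v$ in $o$. After reversing all orientations if necessary, we have $v\lessdot r$. Let $o'$ be obtained by reversing this edge. For $t<n$, we have the following three flips in $G$:
\[
\bigl((t,\theta,t),o\bigr)\longrightarrow
\bigl((t+1,\theta,t),o'\bigr)\longrightarrow
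\bigl((t+1,\theta+1,t+1),o'\bigr)\longrightarrow
\bigl((t+1,\theta+1,t+2),o\bigr).
\]
The first moves $v$ above $r$ and the next vertex of $B$. The second is at $u$, and is possible because $\theta<m$. The third moves $v$ below $r$ and $u$.

The sequence starts in the class $(t,\theta)$ and ends in the class $(t+1,\theta)$, with the same orientation $o$. This proves Step 2.

\smallskip
\noindent\textbf{Step 3: the sum $\sum_t\Psi(t,\theta)$ is positive.}
Form the series
\[
\mathcal F=\sum_{m,n,t,\theta}y^mz^nq^\theta\,\Psi(t,\theta).
\]
If $u$ is below $v$, then $\theta$ is the number of vertices of $A$ below $u$ plus the number of vertices of $B$ between $u$ and $v$. If $u$ is above $v$, then $\theta+1$ is the first of these numbers minus the second.

Apply \eqref{e telescope} to the alphabet $X$ in the first case and to $Y$ in the second. This gives
\begin{align*}
\mathcal F={}&\frac{E_X(qy)E_X(z)-E_X(y)E_X(qz)}{(q-1)(y-z)}\,(1+xy)\,E_Y(y)E_Y(z)\\
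&+E_X(qy)E_X(z)\,(1+qxy)\,\frac{E_Y(qy)E_Y(z/q)-E_Y(y)E_Y(z)}{(q-1)(qy-z)} .
\end{align*}
Two of the four terms are multiples of $E_X(qy)E_X(z)E_Y(y)E_Y(z)$. They combine by the identity
\[
\frac{1+xy}{y-z}-\frac{1+qxy}{qy-z}=\frac{(q-1)\,y\,(1+xz)}{(y-z)(qy-z)} .
\]
Hence
\[
\mathcal F=\frac{y\,E(z)E_X(qy)E_Y(y)}{(y-z)(qy-z)}
-\frac{E(y)E_X(qz)E_Y(z)}{(q-1)(y-z)}
+\frac{E(qy)E_X(z)E_Y(z/q)}{(q-1)(qy-z)} .
\]
Each term is now a combination of the sequences $e_b(\x)E_{i,j}$. With $s=i+j-b$, the total coefficient of $e_b(\x)E_{i,j}$ is
\[
q^i(yz)^b\left(\frac{y^{s+1}}{(y-z)(qy-z)}-\frac{z^s}{(q-1)(y-z)}+\frac{q^{-s}z^s}{(q-1)(qy-z)}\right).
\]
This equals $q^{i-1}(yz)^b$ times the second divided difference of $\xi\mapsto\xi^{s+1}$ at the points $y,z,z/q$. That divided difference is
\[
\begin{cases}
h_{s-1}(y,z,z/q)&\text{if }s\ge1,\\
0&\text{if }s=0\text{ or }s=-1,\\
qy^{-1}z^{-2}\,h_{-s-2}(1/y,1/z,q/z)&\text{if }s\le-2 .
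\end{cases}
\]
In every case its coefficients are nonnegative. Extracting the coefficient of $y^mz^nq^\theta$ proves Step 3.

\smallskip
By Step 2, $\Phi_o$ is a nonnegative combination of the sequences considered in Steps 1 and 3. Therefore it is positive.
\end{proof}

\subsection{Proof of Theorem \ref{t chain}}
Let $G=\inc(P[\beta])$. We show that $X_{G,N}$ is $e$-positive for every weight $N$. A class on a disconnected graph is a product of classes on its components, so we may assume that $G$ is connected.

Since $G$ is claw-free, each cut vertex lies in exactly two blocks.

No block contains three cut vertices. Otherwise $G$ would contain an induced net, whose pendant vertices would form a chain $a<b<c$. The net contains a path from $a$ to $c$ that avoids $b$ and its neighbors. Every vertex on this path is comparable to $b$. So some edge of the path would join an element below $b$ to an element above $b$, which is impossible.

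Thus the blocks form a sequence of cliques $K_1,\dots,K_\ell$, in which consecutive cliques share one vertex. We prove the assertion for all such graphs by induction on $\ell$.

If $\ell=1$, then $X_{G,N}$ is a nonnegative multiple of a single elementary function. If $\ell=2$, apply Lemma \ref{l T}.

For $\ell\ge3$, take $L=K_1\cup K_2$ and $R=K_3\cup\dots\cup K_\ell$. By Propositions \ref{p two} and \ref{p replace}, $X_{G,N}$ is a sum of terms $e_\mu X_{G_p,N_{p,\mu}}$. Each $G_p$ is a chain of fewer than $\ell$ cliques, so each term is $e$-positive. \qed

\begin{remark}
Propositions \ref{p replace} and \ref{p two} place no condition on $R$ beyond claw-freeness of $G$. So any chain of cliques attached to a claw-free graph at a cut vertex can be replaced by a single clique, one class at a time.

What is missing for Conjecture \ref{cj main} is an analog of Lemma \ref{l cones} or of Proposition \ref{p two} for separators with two or more vertices. In three colors such separators cause no trouble, because the coloring is forced across them. With four colors this is no longer so.
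\end{remark}

\end{document}
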